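\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,esint,enumerate}
\usepackage[hmargin=2.8cm,vmargin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Def}{\mathcal{D}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Eren}{\mathcal{E}^{\mathrm{ren}}}
\newcommand{\Egeom}{\mathcal{E}^{\mathrm{geom}}}
\newcommand{\Wmin}{\mathcal{W}_{\min}}
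\newcommand{\dsyn}{d_{\mathrm{synh}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\inter}{int}

\title[A short proof of the convergence of Ginzburg--Landau minimisers]{A short proof of the convergence of Ginzburg--Landau minimisers for a general compact vacuum manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monteil, Rodiac and Van Schaftingen have described the limit of minimisers of a Ginzburg--Landau energy on a planar Lipschitz domain when the potential vanishes on an arbitrary compact manifold. We give a short and self-contained proof of their theorem under the same assumptions, including the second-order expansion of the energy and the weak $L^2$ estimate on the derivative. Their global and localised lower bounds are replaced by a single inequality, which is obtained by averaging the map at scale $\eps$, testing the average against a scalar weight and completing a square.
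\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\N\subset\R^\nu$ be a smooth compact connected submanifold without boundary, let $\Omega\subset\R^2$ be a bounded Lipschitz domain and let $g\in W^{1/2,2}(\partial\Omega,\N)$. If $\N$ is not simply connected, there may be no map in $W^{1,2}(\Omega,\N)$ with trace $g$, and hence no harmonic extension of $g$ with finite energy. One can then minimise, among $\R^\nu$--valued maps with trace $g$, the \emph{Ginzburg--Landau energy}
\[
\mathcal{E}^\eps_F(u)\defeq\int_\Omega e_\eps(u),\qquad
e_\eps(u)\defeq\frac{\abs{Du}^2}{2}+\frac{F(u)}{\eps^2}.
\]
The potential $F:\R^\nu\to[0,+\infty)$ is continuous, vanishes exactly on $\N$ and satisfies, for some positive constants $c_F$, $C_F$ and $\delta_F$,
\begin{equation}\label{eq:F}
c_F\dist(z,\N)^2\le F(z)\le C_F\dist(z,\N)^2\qquad\text{whenever }\dist(z,\N)<\delta_F.
\end{equation}
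These assumptions are in force throughout. Nothing is required of $F$ at infinity.

Monteil, Rodiac and Van Schaftingen \cite[Theorem 7.3]{MRV} proved that, as $\eps\to0$ along a subsequence, minimisers converge strongly away from finitely many points to a harmonic map into $\N$. The minimal energy is $\mathcal{E}^{\mathrm{sg}}(g)\log\frac1\eps+\Wmin+o(1)$, where $\mathcal{E}^{\mathrm{sg}}(g)$ is a homotopy invariant and $\Wmin$ is the minimum of a \emph{renormalised energy}, which the limit achieves. Moreover, the derivatives remain bounded in weak $L^2$. Our purpose is to give a simpler proof of this result, which is stated in full as Theorem~\ref{thm:main}. We also recover their compactness theorem for sequences that need not be minimising (Theorem~\ref{thm:compact}).

For $\N=\Sone$, the convergence of minimisers goes back to Bethuel, Brezis and H\'elein \cite{BBH} and to Struwe \cite{Struwe}, and the weak $L^2$ estimate to Serfaty and Tice \cite{ST}. Alicandro and Ponsiglione \cite{AP} gave short proofs of the corresponding $\Gamma$--convergence results. For a general manifold, the leading order is due to Canevari \cite{Canevari}. Relaxations that keep the constraint and modify the integrand have since been treated in \cite{VSVV,IVV}.

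The main difficulty is the lower bound on the energy, which is reached in \cite{MRV} in three stages. The first is a ball construction with a weak $L^2$ estimate for $\N$--valued maps \cite[Theorem 5.1]{MRVren}. The second is a coarea argument on the Hausdorff content of the level sets of $\dist(u,\N)$ \cite[\S 6.1]{MRV}. The third is another ball construction, with a different growth rule, which localises the energy \cite[\S 6.2]{MRV}. The last two stages require a smooth approximation of $u$ and a truncation of $F$.

We replace all three by one inequality (Proposition~\ref{prop:lower}). We select a maximal family of disjoint disks of radius $\eps$ that each carry energy more than a fixed $\eta>0$; say there are $M$ of them. Away from these disks, the average of $u$ at scale $\eps$ is a $\mathcal{C}^1$ map close to $\N$. Its topology gives a \emph{linear} lower bound on its derivative against a scalar weight. By linearity, the average can be moved from the map to the weight. Completing a square then yields
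\[
\text{energy}\ \ge\ \mathcal{E}^{\mathrm{sg}}(g)\log\frac{1}{M\eps}-C+\tfrac12\,\text{remainder},
\qquad \text{remainder}\ \ge\ \eta M.
\]
Since $M$ dominates $\log M$, both $M$ and the remainder are bounded for minimisers. Compactness, the bound on the potential and the weak $L^2$ estimate follow at once.

Several ingredients are borrowed. Averaging and projecting is the device of Schoen and Uhlenbeck \cite{SU}. Counting disks that carry a definite amount of energy goes back to \cite{BBH,Struwe}. The growth of disks is due to Sandier \cite{Sandier} and Jerrard \cite{Jerrard}, and the competition between a linear and a logarithmic term appears in \cite{Sandier}. Serfaty and Tice \cite{ST} complete a square against a vector field built on the annuli of the growth process. What appears to be new is to run this process for the averaged map and to transfer the average to the weight. The upper bound and the final comparison argument follow the lines of \cite{MRV}. We take definitions from \cite{MRV,MRVren}, but none of their results.

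We collect classical tools in \S\ref{sec:prelim} and define the renormalised energies in \S\ref{sec:ren}. The energy near a singularity and the upper bound are treated in \S\ref{sec:disks}. The lower bound is proved in \S\ref{sec:lower}, and the convergence theorems in \S\ref{sec:conv}.

\section{Retraction, extension and averages}\label{sec:prelim}

\subsection{Nearest point retraction}
We fix $\delta\in(0,\delta_F/2)$ such that the nearest point retraction onto $\N$ is smooth on a neighbourhood of $\{\dist(\cdot,\N)\le2\delta\}$, and a map $\Pi\in\mathcal{C}^\infty_c(\R^\nu,\R^\nu)$ that agrees with it on this set. For $z\in\N$, $D\Pi(z)$ is the orthogonal projection onto $T_z\N$. Where $0<\dist(z,\N)<2\delta$, the distance to $\N$ is smooth and its gradient is a unit vector normal to $\N$ at $\Pi(z)$.

\subsection{Extension of the boundary datum}\label{sec:collar}
The Lipschitz domain $\Omega$ has a collar, that is, a bi-Lipschitz embedding $\Phi:\partial\Omega\times[-1,2]\to\R^2$ such that $\Phi(y,0)=y$, and $\Phi(y,t)\in\Omega$ if and only if $t<0$. We set
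\[
\Omega'\defeq\Omega\cup\Phi(\partial\Omega\times[0,1)),\qquad
\Omega''\defeq\Omega\cup\Phi(\partial\Omega\times[0,2)).
\]
For $t\in(0,2]$, let $G(\Phi(y,t))$ be the image under $\Pi$ of the mean of $g$ on the arc of length $\tau t$ centred at $y$. These means form the usual $W^{1,2}$ extension of a $W^{1/2,2}$ function. Since $W^{1/2,2}\subset\mathrm{VMO}$ on curves, they lie within $\delta$ of $\N$ once $\tau>0$ is fixed small enough. Thus $G\in W^{1,2}(\Omega''\setminus\bar\Omega,\N)$ is continuous and has trace $g$ on $\partial\Omega$, and $G(\Phi(\cdot,1))$ is homotopic to $g$ in $\mathrm{VMO}$; see \cite{BD,BN}.

\emph{Maps on $\Omega$ with trace $g$ are always extended to $\Omega''$ by $G$.}

\subsection{Averages}\label{sec:averages}
Given $\eps>0$, we write $\bar f(x)\defeq\fint_{B_\eps(x)}f$. For nonnegative functions on $\R^2$, Fubini's theorem and Jensen's inequality give
\begin{equation}\label{eq:avg}
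\int f\bar h=\int\bar f h\qquad\text{and}\qquad\int\bar f^{\,2}\le\int f^2.
\end{equation}
If $u\in W^{1,2}$, then $\bar u$ is of class $\mathcal{C}^1$ and $D\bar u=\overline{Du}$.

Suppose that $u\in W^{1,2}_{\mathrm{loc}}$ takes its values in $\N$. By the Poincar\'e inequality, $\dist(\bar u,\N)\to0$ locally uniformly as $\eps\to0$, and $\Pi\circ\bar u\to u$ in $W^{1,2}_{\mathrm{loc}}$ \cite{SU}. Along a subsequence, the convergence is therefore uniform on almost every circle with a given centre. In particular, \emph{on almost all the concentric circles of an annulus, $u$ defines loops in one and the same homotopy class}.

\section{Renormalised energies and renormalisable maps}\label{sec:ren}

The notions in this section were introduced in \cite{MRVren}. For distinct points $a_1,\dotsc,a_k\in\Omega$, we call $\rho>0$ \emph{admissible} when the disks $\bar B_\rho(a_i)$ are disjoint and contained in $\Omega$, and we write $\Omega_\rho\defeq\Omega\setminus\bigcup_{i}\bar B_\rho(a_i)$. We allow $k=0$.

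\subsection{Topological resolutions and singular energy}
For a loop $\gamma:\Sone\to\N$, let $\lambda(\gamma)$ be the least length in its free homotopy class. A \emph{minimising geodesic} is a loop $\gamma$ with constant speed and length $\lambda(\gamma)$. Every class contains one.

\begin{definition}\label{def:res}
The loops $(\gamma_1,\dotsc,\gamma_k)$ form a \emph{topological resolution} of $g$ if, for some points $a_i$ and some admissible $\rho$, there is a continuous map $v:\overline{\Omega_\rho}\to\N$ with $v|_{\partial\Omega}$ homotopic to $g$ in $\mathrm{VMO}$ and each $v(a_i+\rho\,\cdot)$ homotopic to $\gamma_i$. The \emph{singular energy} of $g$ is
\[
E=\mathcal{E}^{\mathrm{sg}}(g)\defeq\inf\Bigl\{\sum_{i=1}^k\frac{\lambda(\gamma_i)^2}{4\pi}:(\gamma_1,\dotsc,\gamma_k)\text{ is a topological resolution of }g\Bigr\}.
\]
A resolution is \emph{minimal} if it achieves $E$ and $\lambda(\gamma_i)>0$ for every $i$.
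\end{definition}

There is a resolution with one loop for each component of $\partial\Omega$. Loops with $\lambda=0$ are contractible and can be removed from any resolution. By Ascoli's theorem, only finitely many classes have $\lambda$ below a given bound. Hence $g$ has a minimal resolution made of minimising geodesics.

We shall need to let the holes cross $\partial\Omega$.

\begin{lemma}\label{lem:top}
\begin{enumerate}[(i)]
\item\label{it:topcont} Let $\B$ be a finite family of disjoint closed disks in $\Omega'$. If $v:\overline{\Omega'}\setminus\bigcup_{B\in\B}\inter B\to\N$ is continuous and homotopic to $G$ on $\partial\Omega'$, then $(v|_{\partial B})_{B\in\B}$ is a topological resolution of $g$.
\item\label{it:topsob} Let $S\subset\bar\Omega$ be finite. If $u\in W^{1,2}_{\mathrm{loc}}(\Omega''\setminus S,\N)$ equals $G$ outside $\bar\Omega$, then $(u(a+r\,\cdot))_{a\in S}$ is a topological resolution of $g$ for almost every small $r$.
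\end{enumerate}
\end{lemma}

\begin{proof}
By an isotopy of $\Omega'$ with compact support, we shrink the disks to a common radius and translate them into the part of $\Omega$ that the collar does not meet. We then compose with the homeomorphism $\bar\Omega\to\overline{\Omega'}$ that sends $\Phi(y,t)$ to $\Phi(y,2t+1)$ for $t\in[-1,0]$ and fixes all other points. This gives a map as in Definition~\ref{def:res} and proves \eqref{it:topcont}. For \eqref{it:topsob}, we apply \eqref{it:topcont} to the approximations $\Pi\circ\bar u$ of \S\ref{sec:averages}, which converge uniformly on $\partial\Omega'$ and on the circles $\partial B_r(a)$.
\end{proof}

\subsection{Synharmony}
Let $\gamma$ be a minimising geodesic and let $\beta\in W^{1/2,2}(\Sone,\N)$. A \emph{cylinder from $\beta$ to $\gamma$} is a map $H\in W^{1,2}(\Sone\times[0,T],\N)$, with $T>0$, whose traces are $\beta$ at $t=0$ and $\gamma$ at $t=T$. Its \emph{cost} is
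\[
\int_{\Sone\times[0,T]}\frac{\abs{DH}^2}{2}-T\,\frac{\lambda(\gamma)^2}{4\pi}.
\]
The \emph{synharmonicity} $\dsyn(\beta,\gamma)$ is the infimum of these costs. Prolonging $H$ by $\gamma$ for $t>T$ does not change the cost. By \S\ref{sec:averages}, almost every slice of $H$ is then homotopic to $\gamma$, so the cost is nonnegative. We identify cylinders with annuli through $(\theta,t)\mapsto a+re^{\pm t}\theta$, which preserves the Dirichlet energy.

Uniformly close loops can be joined cheaply, by an elementary interpolation in the spirit of Luckhaus \cite{Luckhaus}.

\begin{lemma}\label{lem:glue}
Let $\alpha\in W^{1,2}(\Sone,\R^\nu)$, $\beta\in W^{1,2}(\Sone,\N)$ and $T\in(0,\delta]$ satisfy $\norm{\alpha-\beta}_{L^\infty}\le T$. There exists $H\in W^{1,2}(\Sone\times[0,T],\R^\nu)$ with $H(\cdot,0)=\alpha$, $H(\cdot,T)=\beta$ and
\[
\abs{DH(\cdot,t)}\le C(1+\abs{\alpha'}+\abs{\beta'}),\qquad F(H(\cdot,t))\le CF(\alpha),
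\]
where $C$ depends only on $\N$ and $F$. In particular, $H$ is $\N$--valued if $\alpha$ is.
\end{lemma}

\begin{proof}
With $s=t/T$, set $H\defeq\Pi\bigl((1-s)\alpha+s\beta\bigr)+(1-s)\bigl(\alpha-\Pi(\alpha)\bigr)$. The bound on $DH$ holds since $\Pi$ is Lipschitz and $\abs{\alpha-\Pi(\alpha)}\le\abs{\alpha-\beta}\le T$. The first term of $H$ lies in $\N$, so $\dist(H,\N)\le\dist(\alpha,\N)\le\delta$, and \eqref{eq:F} gives the bound on $F(H)$.
\end{proof}

\subsection{Renormalised energy of maps}
Let $u\in W^{1,2}_{\mathrm{loc}}(B_\rho(a)\setminus\{a\},\N)$. By \S\ref{sec:averages}, $\lambda(u(a+r\,\cdot))$ takes the same value $\lambda_a$ for almost every $r$. We define the \emph{defect}
\[
\Def_a(\rho)\defeq\int_0^\rho\Bigl(\int_{\partial B_r(a)}\frac{\abs{Du}^2}{2}-\frac{\lambda_a^2}{4\pi r}\Bigr)\dif r\in[0,+\infty].
\]
The integrand is nonnegative. Indeed $\int_{\partial B_r(a)}\abs{Du}\ge\lambda_a$, and therefore
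\begin{equation}\label{eq:circle}
\int_{\partial B_r(a)}\frac{\abs{Du}^2}{2}-\frac{\lambda_a^2}{4\pi r}\ge\frac12\int_{\partial B_r(a)}\Bigl(\abs{Du}-\frac{\lambda_a}{2\pi r}\Bigr)^2.
\end{equation}

\begin{lemma}\label{lem:tangent}
If $\Def_a(\rho)<+\infty$, then there is a minimising geodesic $\gamma$ such that
\begin{equation}\label{eq:charge}
\lim_{r\to0}\dsyn(u(a+r\,\cdot),\gamma)=0.
\end{equation}
\end{lemma}

\begin{proof}
Since $1/r$ is not integrable at $0$, there are radii $r_j\to0$ such that the loops $\alpha_j\defeq u(a+r_j\,\cdot)$ lie in the common homotopy class and $\int_{\Sone}\abs{\alpha_j'}^2\le\lambda_a^2/(2\pi)+o(1)$. A subsequence converges uniformly to a loop $\gamma$ in that class with $\int_{\Sone}\abs{\gamma'}^2\le\lambda_a^2/(2\pi)$. By the Cauchy--Schwarz inequality, $\gamma$ is a minimising geodesic. We follow $u$ from $\partial B_r(a)$ to $\partial B_{r_j}(a)$, and then join $\alpha_j$ to $\gamma$ by Lemma~\ref{lem:glue} with $T\to0$ as $j\to\infty$. The resulting cylinder costs at most $\Def_a(r)+o(1)$. Thus $\dsyn(u(a+r\,\cdot),\gamma)\le\Def_a(r)$, which tends to $0$ with $r$.
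\end{proof}

By \S\ref{sec:averages}, any $\gamma$ satisfying \eqref{eq:charge} is homotopic to $u(a+r\,\cdot)$ for almost every $r$.

\begin{definition}
A map $u:\Omega\to\N$ is \emph{renormalisable}, written $u\in W^{1,2}_{\mathrm{ren}}(\Omega,\N)$, if there are points $a_1,\dotsc,a_k\in\Omega$ such that $u\in W^{1,2}(\Omega_\rho,\N)$ for every admissible $\rho$ and
\[
\Eren(u)\defeq\lim_{\rho\to0}\Bigl(\int_{\Omega_\rho}\frac{\abs{Du}^2}{2}-\sum_{i=1}^k\frac{\lambda_{a_i}^2}{4\pi}\log\frac1\rho\Bigr)<+\infty.
\]
\end{definition}

The limit exists, and is finite exactly when the defects are, because for every admissible $\rho$
\begin{equation}\label{eq:ren}
\Eren(u)=\int_{\Omega_\rho}\frac{\abs{Du}^2}{2}-\sum_{i=1}^k\frac{\lambda_{a_i}^2}{4\pi}\log\frac1\rho+\sum_{i=1}^k\Def_{a_i}(\rho).
\end{equation}
If $\lambda_{a_i}=0$, then $u$ is of class $W^{1,2}$ near $a_i$, and we discard this point. We then write $\sing(u)=\{(a_1,\gamma_1),\dotsc,(a_k,\gamma_k)\}$, where $\gamma_i$ is any minimising geodesic satisfying \eqref{eq:charge} at $a_i$. We denote by $\mathcal{A}_g$ the set of renormalisable maps with trace $g$ for which $(\gamma_1,\dotsc,\gamma_k)$ is a minimal resolution of $g$.

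\subsection{Renormalised energy of configurations of points}
A \emph{minimal configuration} $(a,\gamma)$ consists of distinct points $a_1,\dotsc,a_k\in\Omega$ and of minimising geodesics $\gamma_1,\dotsc,\gamma_k$ forming a minimal resolution of $g$. Its \emph{geometric renormalised energy} is
\begin{equation}\label{eq:geom}
\Egeom_{g,\gamma}(a)\defeq\inf_{\rho,\,v}\Bigl(\int_{\Omega_\rho}\frac{\abs{Dv}^2}{2}-E\log\frac1\rho\Bigr),
\end{equation}
where $\rho$ is admissible and $v\in W^{1,2}(\Omega_\rho,\N)$ has traces $g$ on $\partial\Omega$ and $v(a_i+\rho\,\cdot)=\gamma_i$. The infimum over $\rho$ is also the limit as $\rho\to0$, since $v$ can be prolonged radially at no cost. Competitors exist: reflect $G$ into the inner part of the collar, and extend it by a Lipschitz map, as Definition~\ref{def:res} allows. Hence $\Egeom_{g,\gamma}(a)<+\infty$.

\begin{lemma}\label{lem:geomren}
If $u\in\mathcal{A}_g$ and $\sing(u)=\{(a_i,\gamma_i)\}_{i}$, then $\Egeom_{g,\gamma}(a)\le\Eren(u)$.
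\end{lemma}

\begin{proof}
Given an admissible $r$, take cylinders from $u(a_i+r\,\cdot)$ to $\gamma_i$ and prolong them to a common length $T$. Attaching them to $u|_{\Omega_r}$ gives a competitor in \eqref{eq:geom} with $\rho=re^{-T}$. Hence
\[
\Egeom_{g,\gamma}(a)\le\int_{\Omega_r}\frac{\abs{Du}^2}{2}-E\log\frac1r+\sum_{i=1}^k\dsyn(u(a_i+r\,\cdot),\gamma_i),
\]
and we let $r\to0$.
\end{proof}

Lemmas~\ref{lem:tangent} and \ref{lem:geomren} are parts of \cite[Proposition 7.2]{MRVren}.

\section{Minimal energy on disks and upper bound}\label{sec:disks}

\subsection{Energy near a singularity}
As in \cite[\S4]{MRV}, we set, for a minimising geodesic $\gamma$,
\[
\Q^R_{F,\gamma}\defeq\inf\Bigl\{\int_{B_R}e_1(v):v\in W^{1,2}(B_R,\R^\nu),\ v(R\,\cdot)=\gamma\text{ on }\Sone\Bigr\}.
\]
Extending $v$ by $\gamma(x/\abs{x})$ shows that $\Q^R_{F,\gamma}-\frac{\lambda(\gamma)^2}{4\pi}\log R$ does not increase with $R$. We call $\Q_{F,\gamma}\in[-\infty,+\infty)$ its limit as $R\to\infty$. By scaling,
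\begin{equation}\label{eq:Q}
\int_{B_R}e_\eps(v)\ge\frac{\lambda(\gamma)^2}{4\pi}\log\frac R\eps+\Q_{F,\gamma}\qquad\text{whenever }v(R\,\cdot)=\gamma\text{ on }\Sone.
\end{equation}
When $\sing(u)=\{(a_i,\gamma_i)\}_i$, we put $\Q_F(u)\defeq\sum_i\Q_{F,\gamma_i}$. This does not depend on the choice of the $\gamma_i$: by \eqref{eq:charge}, two choices are joined by cylinders of arbitrarily small cost, which can be attached to any competitor $v$.

\begin{proposition}\label{prop:core}
Let $\eps_n\to0$, and let $u_n\in W^{1,2}(B_\rho(a),\R^\nu)$ converge in $L^2$ and almost everywhere to $u\in W^{1,2}_{\mathrm{loc}}(B_\rho(a)\setminus\{a\},\N)$. Assume that $\Def_a(\rho)<+\infty$, that $\gamma$ satisfies \eqref{eq:charge}, and that $(e_{\eps_n}(u_n))_n$ is bounded in $L^1_{\mathrm{loc}}$ of some punctured neighbourhood of $a$. Then
\[
\liminf_{n\to\infty}\Bigl(\int_{B_\rho(a)}e_{\eps_n}(u_n)-\frac{\lambda(\gamma)^2}{4\pi}\log\frac{\rho}{\eps_n}\Bigr)\ge\Q_{F,\gamma}+\Def_a(\rho).
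\]
\end{proposition}

\begin{proof}
We may assume that the lower limit is a limit $\ell$, so that further extractions do not change it. By Fatou's lemma, for almost every small $r$ there is a subsequence along which $\int_{\partial B_r(a)}e_{\eps_n}(u_n)$ is bounded and $\alpha_n\defeq u_n(a+r\,\cdot)$ converges almost everywhere to $\beta\defeq u(a+r\,\cdot)$. The convergence is then uniform. Lemma~\ref{lem:glue} joins $\alpha_n$ to $\beta$ on an annulus $B_{re^{T_n}}(a)\setminus B_r(a)$ with $T_n\to0$, with Ginzburg--Landau energy $O(T_n)$.

We surround $u_n|_{B_r(a)}$ by this layer, and then by an arbitrary cylinder from $\beta$ to $\gamma$, of length $T$. We apply \eqref{eq:Q} with $R=re^{T_n+T}$ and take the infimum over the cylinder. This gives
\[
\int_{B_r(a)}e_{\eps_n}(u_n)\ge\frac{\lambda(\gamma)^2}{4\pi}\log\frac r{\eps_n}+\Q_{F,\gamma}-\dsyn(\beta,\gamma)-o(1).
\]
By lower semicontinuity,
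\[
\liminf_{n\to\infty}\int_{B_\rho(a)\setminus B_r(a)}e_{\eps_n}(u_n)\ge\frac{\lambda(\gamma)^2}{4\pi}\log\frac\rho r+\Def_a(\rho)-\Def_a(r).
\]
Thus $\ell\ge\Q_{F,\gamma}+\Def_a(\rho)-\Def_a(r)-\dsyn(u(a+r\,\cdot),\gamma)$, and we let $r\to0$.
\end{proof}

\subsection{Upper bound on the energy of minimisers}
Let $m_\eps$ be the infimum of $\mathcal{E}^\eps_F$ over the maps in $W^{1,2}(\Omega,\R^\nu)$ with trace $g$, and let
\[
\Wmin\defeq\inf\Bigl\{\Egeom_{g,\gamma}(a)+\sum_{i}\Q_{F,\gamma_i}:(a,\gamma)\text{ is a minimal configuration}\Bigr\}<+\infty.
\]

\begin{proposition}\label{prop:upper}
One has $\limsup_{\eps\to0}\bigl(m_\eps-E\log\frac1\eps\bigr)\le\Wmin$.
\end{proposition}

The construction is that of \cite[Lemma VIII.1]{BBH} and \cite[Proposition 5.1]{MRV}.

\begin{proof}
Filling the holes of a competitor $v$ in \eqref{eq:geom} gives $m_\eps\le\int_{\Omega_\rho}\abs{Dv}^2/2+\sum_i\Q^{\rho/\eps}_{F,\gamma_i}$. Since $\sum_i\lambda(\gamma_i)^2/(4\pi)=E$, the upper limit is at most $\int_{\Omega_\rho}\abs{Dv}^2/2-E\log\frac1\rho+\sum_i\Q_{F,\gamma_i}$. We take the infimum over $\rho$, $v$ and $(a,\gamma)$.
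\end{proof}

\section{Lower bound on the energy}\label{sec:lower}

We set $\Lambda\defeq\sqrt{4\pi E}$. For a finite set $X\subset\R^2$, we write $r_X\defeq\dist(\cdot,X)$, with $r_\emptyset=+\infty$.

\begin{proposition}\label{prop:lower}
There exist $c,C,\rho_0>0$, depending only on $\Omega$, $\N$, $F$ and $g$, with the following property. Let $0<\eps\le\rho_0/3$, and let $u\in W^{1,2}(\Omega,\R^\nu)$ have trace $g$ and finite energy. Then there is a finite set $X$, within distance $\eps$ of $\Omega$, such that for every $\rho\in[3\eps,\rho_0]$ one has $\{r_X<\rho\}\subset\Omega'$ and
\begin{equation}\label{eq:lower}
\int_{\{r_X<\rho\}}e_\eps(u)\ge E\log\frac\rho\eps-C+c\Bigl(\#X+\int_{\{r_X<\rho\}}\Rem\Bigr),
\end{equation}
where
\[
\Rem\defeq\Bigl(\abs{Du}-\frac{\Lambda}{r_X}\Bigr)_+^2+\abs{D(\dist(u,\N))}^2+\frac{F(u)}{\eps^2}.
\]
\end{proposition}

For $\N=\Sone$, the closest earlier statement is \cite[Theorem 1]{ST}. In the rest of this section we write
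\[
e\defeq e_\eps(u),\qquad d\defeq\dist(u,\N),\qquad p\defeq\bigl(\abs{Du}^2-\abs{Dd}^2\bigr)^{1/2}.
\]
The function $p$ is well defined, since the distance to $\N$ is $1$--Lipschitz.

Our first tool bounds the derivative of the projected average. The essential point is that $\bar p$ appears with the constant $1$.

\begin{lemma}\label{lem:average}
There exists $C_1>0$, depending only on $\N$ and $F$, such that if $u\in W^{1,2}(B_\eps(x),\R^\nu)$ and $\dist(\bar u(x),\N)\le\delta$, then
\[
\dist(\bar u(x),\N)^2\le C_1\eps^2\bar e(x)\qquad\text{and}\qquad
\abs{D\Pi(\bar u(x))\,\overline{Du}(x)}\le\bar p(x)+C_1\eps\,\bar e(x).
\]
\end{lemma}

\begin{proof}
Let $z\defeq\bar u(x)$ and $f\defeq d+\abs{u-z}$. Where $d\le2\delta$, we have $d^2\le F(u)/c_F$. Elsewhere $d\le\abs{u-z}+\delta\le\abs{u-z}+d/2$, so that $d\le2\abs{u-z}$. By the Poincar\'e inequality,
\begin{equation}\label{eq:f}
\fint_{B_\eps(x)}f^2\le C\fint_{B_\eps(x)}\bigl(F(u)+\abs{u-z}^2\bigr)\le C\eps^2\bar e(x).
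\end{equation}
The first estimate follows, because $\dist(z,\N)\le f$. We claim next that
\begin{equation}\label{eq:pointwise}
\abs{D\Pi(z)Du}\le p+Cf\abs{Du}\qquad\text{almost everywhere in }B_\eps(x).
\end{equation}
Where $d\ge2\delta$, this holds since $D\Pi$ is bounded. Where $d<2\delta$, let $P\defeq D\Pi(\Pi(u))$ be the tangential projection at $\Pi(u)$. Almost everywhere, either $d=0$ and $Dd=0$, or $Dd$ is the component of $Du$ along a unit normal vector at $\Pi(u)$. In both cases $\abs{P\,Du}\le p$. Moreover $\abs{D\Pi(z)-P}\le C\abs{z-\Pi(u)}\le Cf$, which proves \eqref{eq:pointwise}. We average \eqref{eq:pointwise} over $B_\eps(x)$ and conclude by the Cauchy--Schwarz inequality and \eqref{eq:f}.
\end{proof}

Our second tool is the purely geometric growth process of \cite{Sandier}; see also \cite[Theorem 4.2]{SS}. We denote by $tB$ the disk $B$ dilated by the factor $t$ about its centre.

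\begin{lemma}\label{lem:growth}
Let $X\subset\R^2$ have $M\ge1$ points and let $0<M\sigma<R$. There exist finite families $\B_1,\dotsc,\B_J$, each made of disjoint closed disks, and numbers $t_1,\dotsc,t_J>1$ with product $R/(M\sigma)$, such that
\begin{enumerate}[(i)]
\item $\B_j$ covers $\{r_X\le\sigma\}$, and each $B\in\B_j$ meets $X$ and has radius at most $R/t_j$;
\item the annuli $\inter(t_jB)\setminus B$, for $1\le j\le J$ and $B\in\B_j$, are pairwise disjoint, and those of index $j$ meet no disk of $\B_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two closed disks that meet can be \emph{merged}, that is, replaced by a disk that contains both and whose radius is the sum of their radii. We obtain $\B_1$ by merging the disks $\bar B_\sigma(x)$, $x\in X$, until they are disjoint. Given $\B_j$, let $t_j$ be the first $t>1$ at which the radii of the disks $tB$ add up to $R$, or two of these disks touch. In the first case we stop. Otherwise we merge the disks $t_jB$ until they are disjoint, which defines $\B_{j+1}$. The number of disks decreases, so the process ends. The radii of the disks $t_jB$ add up to $M\sigma t_1\dotsm t_j$, and the annuli of index $j$ are covered by every later family. The conclusions follow.
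\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\eta\defeq\delta^2/C_1$. We choose $\rho_0\le\frac12\dist(\Omega,\R^2\setminus\Omega')$ so small that, for $\eps\le\rho_0/3$,
\[
B_\eps(x)\subset\Omega''\ \text{ and }\int_{B_\eps(x)\setminus\bar\Omega}\frac{\abs{DG}^2}{2}\le\eta\quad\text{for }x\in\overline{\Omega'},
\qquad\abs{\bar G-G}<\delta\quad\text{on }\partial\Omega'.
\]
Let $K\defeq\{x\in\overline{\Omega'}:\int_{B_\eps(x)}e>\eta\}$, and let $X$ be a maximal subset of $K$ whose points are at mutual distance at least $2\eps$. Then $X$ is finite and lies within distance $\eps$ of $\Omega$, and $K\subset\{r_X<2\eps\}$. We fix $\rho\in[3\eps,\rho_0]$ and set
\[
M\defeq\#X,\qquad U\defeq\{r_X<\rho\}\subset\Omega',\qquad v\defeq\Pi\circ\bar u,\qquad\sigma\defeq L\eps,
\]
where $L\defeq2+8C_1(\Lambda+\pi\Lambda^3/\eta)$.

\medskip
\noindent\emph{Step 1. Topology of the average.}
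Let $\B$ be a finite family of disjoint closed disks in $\Omega'$ that covers $\{r_X\le\sigma\}$. The set $V\defeq\overline{\Omega'}\setminus\bigcup_{B\in\B}\inter B$ is connected and does not meet $K$. On $V$, the continuous function $\dist(\bar u,\N)$ never equals $\delta$, since Lemma~\ref{lem:average} would then give $\delta^2\le C_1\eta/\pi<\delta^2$. It is less than $\delta$ on $\partial\Omega'$, where $\bar u=\bar G$, and hence on the whole of $V$. So $v$ maps $V$ into $\N$, and it is homotopic to $G$ on $\partial\Omega'$ through $\Pi((1-t)\bar G+tG)$. By Lemmas~\ref{lem:average} and \ref{lem:top},
\begin{equation}\label{eq:step1}
\abs{Dv}\le\bar p+C_1\eps\bar e\quad\text{on }V,\qquad\qquad\sum_{B\in\B}\lambda(v|_{\partial B})^2\ge\Lambda^2.
\end{equation}
The second inequality remains true when each $\lambda(v|_{\partial B})$ is replaced by $\mu_B\defeq\min\{\lambda(v|_{\partial B}),\Lambda\}$.

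If $X=\emptyset$, the choice $\B=\emptyset$ shows that $E=0$, and \eqref{eq:lower} is trivial. We assume from now on that $M\ge1$.

\medskip
\noindent\emph{Step 2. The weight.}
We construct a function $w$ that vanishes outside $\{\sigma\le r_X\le2\rho/3\}$ and satisfies
\begin{equation}\label{eq:w}
0\le w\le\frac{\Lambda}{\pi r_X},\qquad
\int\frac{w^2}{2}\ge E\log\frac{\rho}{3M\sigma},\qquad
\int w^2\le\int w\,(\bar p+C_1\eps\bar e).
\end{equation}
If $3M\sigma\ge\rho$, we take $w=0$. Otherwise we apply Lemma~\ref{lem:growth} with $R=\rho/3$. On the annulus surrounding a disk $B\in\B_j$ with centre $b$, we set
\[
w(x)\defeq\frac{\mu_B}{2\pi\abs{x-b}},
\]
and we set $w\defeq0$ outside the annuli. Since $B$ meets $X$, the disk $t_jB$ lies in $\{r_X\le2\rho/3\}\subset\Omega'$, so Step 1 applies to each $\B_j$. On the annulus we have $\sigma\le r_X(x)\le2\abs{x-b}$, which gives the support and the first estimate. Next,
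\[
\int\frac{w^2}{2}=\sum_{j=1}^J\sum_{B\in\B_j}\frac{\mu_B^2}{4\pi}\log t_j\ge E\log\frac{\rho}{3M\sigma}.
\]
Finally, on each circle $\Gamma$ of the annulus centred at $b$, the function $w$ is constant and $\int_\Gamma w=\mu_B\le\int_\Gamma\abs{Dv}$. Hence $\int w^2\le\int w\abs{Dv}$, and \eqref{eq:step1} gives the last estimate.

\medskip
\noindent\emph{Step 3. Completing the square.}
Let $W\defeq\bar w$. Since $r_X$ is $1$--Lipschitz and $\eps\le\min\{\sigma/2,\rho/3\}$,
\begin{equation}\label{eq:W}
W\le\frac{\Lambda}{r_X},\qquad\text{and}\qquad W=0\ \text{ outside }\{\sigma/2<r_X<\rho\}.
\end{equation}
We consider the nonnegative function
\[
q\defeq\frac{(p-W)^2}{2}+\frac{\abs{Dd}^2}{2}+\frac{F(u)}{\eps^2}=e-pW+\frac{W^2}{2}.
\]
By \eqref{eq:avg}, we have $\int W^2\le\int w^2$, and the last estimate in \eqref{eq:w} reads $\int w^2\le\int W(p+C_1\eps e)$. Therefore
\begin{equation}\label{eq:square}
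\int_Ue-\int_Uq=\int\Bigl(pW-\frac{W^2}{2}\Bigr)\ge\int\frac{w^2}{2}-C_1\eps\int We.
\end{equation}
The disks $B_\eps(x)$, $x\in X$, are disjoint and contained in $U$, and $q=e$ on them by \eqref{eq:W}. Thus
\begin{equation}\label{eq:count}
\int_Uq\ge\eta M.
\end{equation}

It remains to absorb the last term of \eqref{eq:square}. We have $e\le2q+W^2$ and, by \eqref{eq:W},
\[
\eps W\le\frac{2\Lambda}{L},\qquad
\eps\int W^3\le\eps M\int_{\abs{y}>\sigma/2}\frac{\Lambda^3}{\abs{y}^3}\dif y=\frac{4\pi\Lambda^3M}{L}.
\]
By \eqref{eq:count} and the choice of $L$, it follows that
\[
C_1\eps\int We\le\frac{4C_1}{L}\Bigl(\Lambda+\frac{\pi\Lambda^3}{\eta}\Bigr)\int_Uq\le\frac12\int_Uq.
\]
Combining this with \eqref{eq:w}, \eqref{eq:square} and \eqref{eq:count}, we obtain
\[
\int_Ue\ge E\log\frac\rho\eps-E\log(3LM)+\frac{\eta M}{4}+\frac14\int_Uq.
\]
Now $E\log(3LM)\le\eta M/8+C$, with $C$ independent of $M$. Moreover $(\abs{Du}-\Lambda/r_X)_+\le\abs{p-W}+\abs{Dd}$ by \eqref{eq:W}, so that $\Rem\le6q$. This proves \eqref{eq:lower}.
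\end{proof}

\begin{corollary}\label{cor:finite}
The number $\Wmin$ is finite, and so is $\Q_F(u)$ for every $u\in\mathcal{A}_g$.
\end{corollary}

\begin{proof}
Since $G$ has finite energy, \eqref{eq:lower} with $\rho=\rho_0$ gives $m_\eps\ge E\log\frac1\eps-C$ for small $\eps$. Hence $\Wmin>-\infty$ by Proposition~\ref{prop:upper}. For a minimal configuration, no term of $\Egeom_{g,\gamma}(a)+\sum_i\Q_{F,\gamma_i}$ equals $+\infty$, so all of them are finite.
\end{proof}

\section{Energy convergence}\label{sec:conv}

\subsection{Convergence of bounded sequences}

\begin{theorem}\label{thm:compact}
Let $\eps_n\to0$, and let $u_n\in W^{1,2}(\Omega,\R^\nu)$ have trace $g$ and satisfy
\begin{equation}\label{eq:bound}
\sup_n\Bigl(\mathcal{E}^{\eps_n}_F(u_n)-E\log\frac1{\eps_n}\Bigr)<+\infty.
\end{equation}
Then there are a subsequence and a map $u_*\in W^{1,2}_{\mathrm{ren}}(\Omega,\N)$, with $\sing(u_*)=\{(a_i,\gamma_i)\}_{1\le i\le k}$, such that
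\begin{enumerate}[(i)]
\item\label{c:weak} $u_n\to u_*$ almost everywhere, and weakly in $W^{1,2}(\Omega_\rho,\R^\nu)$ for every admissible $\rho$;
\item\label{c:min} $u_*\in\mathcal{A}_g$, and in particular $\sum_i\lambda(\gamma_i)^2/(4\pi)=E$;
\item\label{c:bounds} $\displaystyle\sup_n\Bigl(\int_\Omega\Bigl(\frac{\abs{D(\dist(u_n,\N))}^2}{2}+\frac{F(u_n)}{\eps_n^2}\Bigr)+\sup_{t>0}t^2\mathcal{L}^2\bigl(\{x\in\Omega:\abs{Du_n(x)}\ge t\}\bigr)\Bigr)<+\infty$;
\item\label{c:meas} $\displaystyle\frac{\abs{Du_n}^2}{2\log\frac1{\eps_n}}\rightharpoonup\sum_{i=1}^k\frac{\lambda(\gamma_i)^2}{4\pi}\delta_{a_i}$ narrowly on $\Omega$;
\item\label{c:liminf} $\displaystyle\liminf_{n\to\infty}\Bigl(\mathcal{E}^{\eps_n}_F(u_n)-E\log\frac1{\eps_n}\Bigr)\ge\Eren(u_*)+\Q_F(u_*)$;
\item\label{c:local} for every admissible $\rho$,
\[
\liminf_{n\to\infty}\Bigl(\int_{\Omega\setminus\Omega_\rho}e_{\eps_n}(u_n)-E\log\frac1{\eps_n}\Bigr)\ge\Eren(u_*)+\Q_F(u_*)-\int_{\Omega_\rho}\frac{\abs{Du_*}^2}{2}.
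\]
\end{enumerate}
\end{theorem}

This result is \cite[Theorem 7.1]{MRV}.

\begin{proof}
We write $e_n\defeq e_{\eps_n}(u_n)$ and assume that $3\eps_n\le\rho_0$. Let $X_n$ and $\Rem_n$ be given by Proposition~\ref{prop:lower}. Constants may now depend on the bound in \eqref{eq:bound}.

\medskip
\noindent\emph{Step 1. Uniform estimates.}
We have $\int_{\Omega'}e_n\le E\log\frac1{\eps_n}+C$. Subtracting \eqref{eq:lower}, we get for $\rho\in[3\eps_n,\rho_0]$
\begin{equation}\label{eq:outside}
\int_{\Omega'\cap\{r_{X_n}\ge\rho\}}e_n+c\Bigl(\#X_n+\int_{\{r_{X_n}<\rho\}}\Rem_n\Bigr)\le E\log\frac1\rho+C.
\end{equation}
Since $\Rem_n\le4e_n$, the choice $\rho=\rho_0$ shows that $\#X_n+\int_{\Omega'}\Rem_n\le C$. At a point where $\abs{Du_n}\ge t$, either $r_{X_n}\le2\Lambda/t$ or $\Rem_n\ge t^2/4$. Hence
\[
t^2\mathcal{L}^2\bigl(\{x\in\Omega:\abs{Du_n(x)}\ge t\}\bigr)\le4\pi\Lambda^2\,\#X_n+4\int_\Omega\Rem_n\le C,
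\]
and \eqref{c:bounds} is proved.

\medskip
\noindent\emph{Step 2. The limit map.}
By \eqref{c:bounds} and the boundary condition, $(u_n)_n$ is bounded in $W^{1,3/2}(\Omega,\R^\nu)$. A subsequence converges weakly in this space, in $L^2$ and almost everywhere to a map $u_*$ with trace $g$. By Fatou's lemma $F(u_*)=0$, so $u_*$ is $\N$--valued. We may also assume that $\#X_n$ is constant and that the points of $X_n$ converge. Let $S\subset\bar\Omega$ be the set of their limits.

Given $\rho\le\rho_0$, we have $\{r_{X_n}<\rho/2\}\subset\bigcup_{a\in S}B_\rho(a)$ for large $n$. By \eqref{eq:outside} and lower semicontinuity,
\begin{equation}\label{eq:limit}
\int_{\Omega'\setminus\bigcup_{a\in S}B_\rho(a)}\frac{\abs{Du_*}^2}{2}\le\limsup_{n\to\infty}\int_{\Omega'\setminus\bigcup_{a\in S}B_\rho(a)}e_n\le E\log\frac1\rho+C.
\end{equation}

\medskip
\noindent\emph{Step 3. The singularities.}
By Lemma~\ref{lem:top}, the loops of $u_*$ around the points of $S$ form a resolution of $g$, so $\sum_{a\in S}\lambda_a^2/(4\pi)\ge E$. We fix $r$ such that the disks $\bar B_r(a)$, $a\in S$, are disjoint and contained in $\Omega'$. For small $\rho$, \eqref{eq:limit} implies that
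\[
\sum_{a\in S}\frac{\lambda_a^2}{4\pi}\log\frac r\rho+\sum_{a\in S}\int_\rho^r\Bigl(\int_{\partial B_s(a)}\frac{\abs{Du_*}^2}{2}-\frac{\lambda_a^2}{4\pi s}\Bigr)\dif s\le E\log\frac1\rho+C.
\]
Letting $\rho\to0$, we find that $\sum_{a\in S}\lambda_a^2/(4\pi)=E$ and that every $\Def_a(r)$ is finite. By \eqref{eq:circle},
\[
\abs{Du_*}-\frac{\lambda_a}{2\pi\abs{\,\cdot-a}}\in L^2(B_r(a)).
\]
If $a\in\partial\Omega$, then $B_r(a)\setminus\bar\Omega$ contains an open circular sector with vertex $a$, on which $Du_*=DG$ is square-integrable. This forces $\lambda_a=0$. Near every point with $\lambda_a=0$, the map $u_*$ is of class $W^{1,2}$. The other points $a_1,\dotsc,a_k$ of $S$ lie in $\Omega$, have finite defect and carry a minimal resolution of $g$. Thus $u_*$ is renormalisable and \eqref{c:min} holds.

\medskip
\noindent\emph{Step 4. The energy.}
By \eqref{eq:limit}, Proposition~\ref{prop:core} applies on $B_\rho(a_i)$ for every admissible $\rho$. Summing over $i$ and using \eqref{eq:ren} gives \eqref{c:local}. The right-hand side of \eqref{c:local} is finite by Corollary~\ref{cor:finite}. In view of \eqref{eq:bound}, $\int_{\Omega_\rho}e_n$ is therefore bounded, which proves \eqref{c:weak}. Assertion \eqref{c:liminf} follows from \eqref{c:local} and lower semicontinuity on $\Omega_\rho$.

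Finally, the measures in \eqref{c:meas} have total mass at most $E+o(1)$ by \eqref{eq:bound}. By Proposition~\ref{prop:core}, Corollary~\ref{cor:finite} and \eqref{c:bounds}, they give mass at least $\lambda(\gamma_i)^2/(4\pi)-o(1)$ to $B_\rho(a_i)$, for every admissible $\rho$. The numbers $\lambda(\gamma_i)^2/(4\pi)$ add up to $E$, and \eqref{c:meas} follows.
\end{proof}

\subsection{Convergence of minimisers}

We now state and prove the theorem of Monteil, Rodiac and Van Schaftingen \cite[Theorem 7.3]{MRV}.

\begin{theorem}\label{thm:main}
Let $\eps_n\to0$, and let $u_n$ minimise $\mathcal{E}^{\eps_n}_F$ among the maps in $W^{1,2}(\Omega,\R^\nu)$ with trace $g$. Then there are a subsequence and a map $u_*\in W^{1,2}_{\mathrm{ren}}(\Omega,\N)$, with $\sing(u_*)=\{(a_i,\gamma_i)\}_{1\le i\le k}$, such that
\begin{enumerate}[(i)]
\item\label{m:strong} $u_n\to u_*$ almost everywhere and strongly in $W^{1,2}_{\mathrm{loc}}(\bar\Omega\setminus\{a_1,\dotsc,a_k\})$, and $F(u_n)/\eps_n^2\to0$ in $L^1_{\mathrm{loc}}(\bar\Omega\setminus\{a_1,\dotsc,a_k\})$;
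\item\label{m:min} $u_*\in\mathcal{A}_g$, so that $u_*$ has trace $g$ and $\sum_i\lambda(\gamma_i)^2/(4\pi)=\mathcal{E}^{\mathrm{sg}}(g)$;
\item\label{m:bounds} $D(\dist(u_n,\N))$ is bounded in $L^2(\Omega)$, $F(u_n)/\eps_n^2$ is bounded in $L^1(\Omega)$, and
\[
\sup_n\,\sup_{t>0}\,t^2\mathcal{L}^2\bigl(\{x\in\Omega:\abs{Du_n(x)}\ge t\}\bigr)<+\infty;
\]
\item\label{m:meas} $\abs{Du_n}^2/(2\log\frac1{\eps_n})\rightharpoonup\sum_i\frac{\lambda(\gamma_i)^2}{4\pi}\delta_{a_i}$ narrowly on $\Omega$;
\item\label{m:harm} $u_*$ is a minimising renormalisable singular harmonic map: $\Eren(u_*)\le\Eren(u)$ whenever $u\in W^{1,2}_{\mathrm{ren}}(\Omega,\N)$ has trace $g$ and $\sing(u)=\{(b_i,\gamma_i)\}_{1\le i\le k}$ for some points $b_i$. For every admissible $\rho$, $u_*$ minimises the Dirichlet energy in $W^{1,2}(\Omega_\rho,\N)$ under its own boundary values, and $u_*\in\mathcal{C}^\infty(\Omega\setminus\{a_1,\dotsc,a_k\},\N)$;
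\item\label{m:energy} one has
\begin{align*}
\lim_{n\to\infty}\Bigl(\mathcal{E}^{\eps_n}_F(u_n)-\mathcal{E}^{\mathrm{sg}}(g)\log\frac1{\eps_n}\Bigr)
&=\Eren(u_*)+\Q_F(u_*)=\inf_{u\in\mathcal{A}_g}\bigl(\Eren(u)+\Q_F(u)\bigr)\\
&=\Egeom_{g,\gamma}(a)+\sum_{i=1}^k\Q_{F,\gamma_i}=\Wmin.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
In the arXiv text of \cite{MRV}, the infimum in \eqref{m:energy} is written over all renormalisable maps with trace $g$. It has to be read over $\mathcal{A}_g$, which is the domain of the $\Gamma$--limit in \cite[Remark 7.2]{MRV}. Indeed, let $\N=\Sone$ and let $g$ be constant, so that $m_\eps=0$. Take a renormalisable map equal to this constant outside a small disk, with two singularities of degrees $1$ and $-1$. Shrinking it by a factor $t\in(0,1)$ adds $2\pi\log t$ to $\Eren$ and leaves $\Q_F$ unchanged, so the unrestricted infimum is $-\infty$.
\end{remark}

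\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:upper}, the bound \eqref{eq:bound} holds. Theorem~\ref{thm:compact} provides $u_*$ and the assertions \eqref{m:min}, \eqref{m:bounds} and \eqref{m:meas}.

Set $\Delta_n\defeq\mathcal{E}^{\eps_n}_F(u_n)-E\log\frac1{\eps_n}$. By Lemma~\ref{lem:geomren}, Theorem~\ref{thm:compact}~\eqref{c:liminf} and Proposition~\ref{prop:upper},
\[
\Wmin\le\Egeom_{g,\gamma}(a)+\sum_{i=1}^k\Q_{F,\gamma_i}\le\Eren(u_*)+\Q_F(u_*)\le\liminf_{n\to\infty}\Delta_n\le\limsup_{n\to\infty}\Delta_n\le\Wmin.
\]
The first two inequalities hold for every map in $\mathcal{A}_g$ in place of $u_*$. This proves \eqref{m:energy}.

Subtracting Theorem~\ref{thm:compact}~\eqref{c:local} from \eqref{m:energy}, we obtain for every admissible $\rho$
\[
\limsup_{n\to\infty}\int_{\Omega_\rho}\Bigl(\frac{\abs{Du_n}^2}{2}+\frac{F(u_n)}{\eps_n^2}\Bigr)\le\int_{\Omega_\rho}\frac{\abs{Du_*}^2}{2}.
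\]
Together with the weak convergence, this gives \eqref{m:strong}.

A map $u$ as in \eqref{m:harm} belongs to $\mathcal{A}_g$, and $\Q_F(u)=\Q_F(u_*)$ is finite by Corollary~\ref{cor:finite}. Hence $\Eren(u_*)\le\Eren(u)$ by \eqref{m:energy}. This applies in particular to any map in $W^{1,2}(\Omega_\rho,\N)$ with the same trace as $u_*$, extended by $u_*$ in the disks. By \eqref{eq:ren}, $u_*$ thus minimises the Dirichlet energy on $\Omega_\rho$. By Morrey's theorem \cite{Morrey}, a map from a planar domain into $\N$ that minimises the Dirichlet energy under its own boundary values is smooth in the interior. This proves \eqref{m:harm}.
\end{proof}

\end{document}
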